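\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KL}{\mathrm{KL}}
\begin{document}
\begin{center}
\large\textsc{On the minimal monochromatic $K_t$-density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $m_t$ be the minimal asymptotic density of monochromatic $K_t$'s in a $2$-coloring of a complete graph. Conlon proved $m_t\ge C^{-(1+o(1))t^2}$ with $C\approx2.18$ and conjectured that $C$ can be lowered. We show that $m_t\ge2.09^{-t^2}$ for all large $t$. We also improve the Erd\H os--Szekeres bound by a factor $e^{\Omega(t^2)}$ for every fixed number of colors. The known bounds for $t=4$ are not improved.
\end{abstract}

\section{Introduction}
Consider the least proportion of monochromatic $t$-sets in an $r$-coloring of the edges of $K_n$. Let $m_{t,r}$ be its limit as $n\to\infty$, and let $m_t=m_{t,2}$.

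Goodman \cite{Go} showed $m_3=\frac14$, and Thomason \cite{Th} showed that the random value $2^{1-\binom t2}$ is not optimal for $t\ge4$. Sperfeld \cite{Sp} proved $m_4\ge1/34.7858$ with flag algebras. Today one knows $0.0296<m_4<0.030139$ \cite{GLLV,EF}.

For general $t$, Erd\H os \cite{Er} proved $m_t\ge\binom{R(t,t)}t^{-1}$. Conlon \cite{Co} optimized the neighborhood argument of Erd\H os and Szekeres \cite{ES} and obtained $m_t\ge C^{-(1+o(1))t^2}$ with $C\approx2.18$. He conjectured that this constant can be lowered, and he noted that his argument extends to more colors. The recent upper bounds for $R(t,t)$, which began with \cite{CGMS} and now have base close to $3$ \cite{CFW}, are too large to give such an improvement through Erd\H os's inequality.

We were not able to improve the lower bound for $m_4$, and our results concern large cliques. In Section~\ref{sec:main} we prove $m_t\ge2.09^{-t^2}$ for all large $t$, and we prove the analogue of Conlon's conjecture for every $r\ge2$. Section~\ref{sec:process} develops the method.

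All logarithms are natural, and vectors are underlined. We write $H$ for entropy and $\KL$ for relative entropy, and we identify $p\in[0,1]$ with the distribution $(p,1-p)$. Pinsker's inequality $\KL(\pi\|p)\ge2(\pi-p)^2$ gives
\begin{equation}\label{pinsker}
x\pi+k\,\KL(\pi\|p)\ge xp-\frac{x^2}{8k}\qquad(k>0).
\end{equation}
Color $1$ is red and color $2$ is blue. The vertex set is $V$, with $|V|=n$, and loops are colored arbitrarily. A \emph{$k$-clique} is a tuple in $V^k$ in which all pairs of positions have the same color. The \emph{density} of $A\subseteq V^k$ is $\mu(A)=|A|/n^k$.

Call $\gamma$ \emph{attained} if, along a sequence $t\to\infty$, there are $r$-colorings in which the $t$-cliques of each color have density at most $e^{-(\gamma-o(1))t^2}$. Tuples with repeated vertices are negligible as $n\to\infty$. So if $\gamma$ is not attained, there is an $\varepsilon>0$ with $m_{t,r}\ge e^{-(\gamma-\varepsilon)t^2}$ for all large $t$.

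\section{The Neighborhood Process}\label{sec:process}
The Erd\H os--Szekeres process builds one clique in each color. We count its runs and divide by the number of runs that give the same red clique. Feige, Kenyon and Kogan \cite{FKK} use such a double count, bounding the choices for each blue vertex by the size of the set from which it was drawn.

We use two other bounds. A blue vertex lies in a small set determined by the red clique. It is also a page of the book whose spine consists of the later blue vertices, and this book cannot have many pages. Bounding the pages of a book by an off-diagonal estimate is familiar from work on Ramsey numbers, see \cite{CGMS}.

\subsection{Paths}
A \emph{path} is a measurable map $\underline\pi$ from an interval $[0,N]$ to the distributions on the $r$ colors. Put
\[
j_c(a)=\int_0^a\pi_c,\qquad S(a)=\int_0^aH(\underline\pi).
\]
Let $F_c(\underline k)$ be the supremum of $\int S\,dj_c$ over all paths with $j_d(N)\le k_d$ for every $d$. Any sequence of paths of bounded length has a subsequence along which the lengths converge and the functions $j_c$ converge uniformly. As $H$ is concave, their functions $S$ are at most that of the limit path plus $o(1)$. Hence $F_c$ is upper semicontinuous.

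For $\nu>\ln(r-1)$ define
\[
p(k)=1-(r-1)e^{-\nu/k},\qquad \phi(k)=-k\ln p(k),\qquad U(k)=\int_0^k\phi,
\]
and $\underline p(k)=(p(k),e^{-\nu/k},\dots,e^{-\nu/k})$. Let
\[
K=K(k,\underline\pi)=\nu(1-\pi_1)+\phi(k)\pi_1-kH(\underline\pi).
\]
Then $K\ge0$, and $K=k\,\KL(\underline\pi\|\underline p(k))$ for $k>0$. With $k(a)=j_1(N)-j_1(a)$ we have $\int_0^NS\,dj_1=\int_0^Nk\,dS$ and
\begin{equation}\label{identity}
\int_a^bk\,dS=\nu\int_a^b(1-\pi_1)+U(k(a))-U(k(b))-\int_a^bK.
\end{equation}

Choose $\nu$ with $\int_0^1e^{-\nu/k}p(k)^{-1}dk=1$. This is possible because the integral decreases from $\infty$ to $0$. Then \eqref{identity} gives
\begin{equation}\label{gammar}
\gamma_r:=F_1(1,\dots,1)=(r-1)\nu+U(1).
\end{equation}
The only optimal path is $\underline\pi=\underline p(k)$ with $k(0)=1$, and it has $j_c(N)=1$ for all $c$. For $r=2$ one finds $\gamma_2\approx0.7796$ and recovers Conlon's value $e^{\gamma_2}\approx2.18$.

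For $r=2$ write $F=F_1$, so that $F_2(k,l)=F(l,k)$. Taking $\nu=wk$ in \eqref{identity} gives, for every $w>0$,
\begin{equation}\label{tangent}
F(k,l)\le wkl+\beta(w)k^2,\qquad \beta(w)=-\int_0^1x\ln(1-e^{-w/x})\,dx.
\end{equation}

\subsection{The process}
Let $L=\lceil\sqrt t\rceil$, and let $T$ be the least multiple of $L$ with $T\ge rt$. Choose $z\in V$ uniformly at random. Put $X_0=V$ and $g_0^c=0$ for every color $c$. For $s=1,\dots,T$ do the following.
\begin{enumerate}
\item Choose $x_s\in X_{s-1}$ uniformly. The \emph{color} $c_s$ of this step is the color of $x_sz$. Let $I_s^c$ be the sequence of vertices chosen so far at steps of color $c$.
\item For each $c$ put $\ell_s^c(x)=\ln\bigl(n\,\mathbb P(z=x\mid I_s^c)\bigr)$. Let $g_s^c$ be the least multiple of $L$ that is at least $g_{s-1}^c$ and at least $\ell_s^c(z)$.
\item Call $(c_s,g_s^1,\dots,g_s^r)$ the \emph{letter} of the step. Let $X_s$ consist of the $x\in X_{s-1}$ that would give the same letter in place of $z$.
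\end{enumerate}
Given the first $s$ vertices and letters, $z$ is uniform on $X_s$. Every later vertex is joined to $x_s$ in color $c_s$, so $I_s^c$ is a clique of color $c$.

The letters form the \emph{word}. Cut it into blocks of length $L$. The color frequencies in the blocks, with time scaled by $1/t$, define a path and hence a function $S$. Let $M^c(I)$ be the probability that $I$ is an initial segment of $I_T^c$.

\begin{lemma}\label{good}
For all $s$ and $c$:
\begin{enumerate}
\item[(a)] $X_s$ lies in a set of density at most $e^{L-g_s^c}$ that is determined by the word and $I_s^c$.
\end{enumerate}
With probability $1-o(1)$, the following also hold for all $s$ and $c$:
\begin{enumerate}
\item[(b)] $\ln(1/\mu(X_s))$ and $g_s^c$ are at most $tS(s/t)+o(t)$.
\item[(c)] $M^c(I_s^c)\le n^{-|I_s^c|}\exp\bigl(\sum_{u\le s,\,c_u=c}g_{u-1}^c+o(t^2)\bigr)$.
\end{enumerate}
The error terms depend only on $t$ and $r$.
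\end{lemma}
\begin{proof}
(a) We may assume $g_s^c>0$. Let $u$ be the first step with $g_u^c=g_s^c$. Then $\ell_u^c>g_s^c-L$ on $X_s$, while $\sum_xe^{\ell_u^c(x)}=n$.

(b) We use the method of types. Let $L$ divide $s$, and give a word of length $s$ the weight
\[
Q=(L+1)^{-rs/L}\,e^{-tS(s/t)}\prod_ct^{-g_s^c/L}.
\]
The weights sum to at most $(1-1/t)^{-rT}=O(1)$. A possible history of length $s$ has probability $\mu(X_s)\prod_{u\le s}|X_{u-1}|^{-1}$, so $\mathbb E[Q/\mu(X_s)]=O(1)$. For every $s$, conditioning on the history gives $\mathbb E[e^{\ell_s^c(z)}\mu(X_s)]\le1$. By Markov's inequality, with probability $1-o(1)$ we have
\[
\mu(X_s)\ge Q/t^2,\qquad g_s^c\le\ln(1/\mu(X_s))+2\ln t+L
\]
at the end of every block. Since $\ln t=o(L)$, these inequalities imply (b) at the ends of blocks. Monotonicity gives it for all $s$.

(c) Let $M_s(I)=\mathbb P(c_s=c,\ I_s^c=I)$. The values $M^c(I)$ over the sequences $I$ of a given length sum to at most $1$. So, outside an event of probability at most $rT^2t^{-3}$, we have $M^c(I_s^c)\le t^3M_s(I_s^c)$ whenever $c_s=c$.

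Given the first $s-1$ steps, $x_s$ and $z$ have the same law. Therefore, with $\ell_0^c=0$,
\[
M_s(Ix)\le\mathbb P(I_{s-1}^c=I,\ z=x)\le M^c(I)\,e^{\ell_{s-1}^c(x)}/n.
\]
As $x_s\in X_{s-1}$, we have $\ell_{s-1}^c(x_s)\le g_{s-1}^c$. Now (c) follows by induction.
\end{proof}

Call an outcome \emph{good} if (b) and (c) hold. By (b), good outcomes have only $e^{O(t)}$ different words. So there is a \emph{popular} word, meaning that the good outcomes with this word have probability at least $e^{-O(t)}$.

As a first example we derive the Erd\H os--Szekeres bound. In other forms it is due to Conlon \cite{Co}; see also Sawin \cite{Sa}.

\begin{lemma}\label{es}
Let $Y\subseteq V$ be nonempty, and let $1\le t_c\le t$ with $t_c/t\to k_c$. Then for some $c$ the $t_c$-cliques of color $c$ in $Y$ have density at least $\mu(Y)^{t_c}e^{-(F_c(\underline k)+o(1))t^2}$. In particular $m_{t,r}\ge e^{-(\gamma_r+o(1))t^2}$.
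\end{lemma}
\begin{proof}
Run the process in $Y$ and fix a popular word. Let $c$ be the first color to occur $t_c$ times. Consider the event that the outcome is good, has this word, and produces a prescribed tuple at these $t_c$ steps. By (b) its probability is at most
\[
|Y|^{-t_c}\exp\Bigl(\sum tS(s/t)+o(t^2)\Bigr),
\]
where the sum is over these steps. The sum is at most $(F_c(\underline k)+o(1))t^2$. Summing over all cliques gives the claim.
\end{proof}

\subsection{The double count}
\begin{proposition}\label{key}
Let $\gamma$ be attained. After renaming the colors, there are a path with $j_1(N)=1$ and $j_c(N)\le1$ for all $c$, and a nondecreasing function $G$ with $0\le G\le S$, for which the following hold. Put $h=\int_0^NS$ and $W=\sum_{c\ge3}\int_0^NG\,dj_c$.
\begin{enumerate}
\item[(i)] $\int_0^NG\,dj_1\ge\gamma$.
\item[(ii)] Let $P$ be continuous on $[0,a_1]\subseteq[0,N]$. Put
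\[
\underline k(a)=\bigl(1-j_1(a),\ 1-j_2(N)+j_2(a),\ 1,\dots,1\bigr),
\]
\[
B_1(a)=\gamma-\int_0^aS\,dj_1,\qquad B_2(a)=2\gamma+W-h+\int_0^aP\,dj_2,
\]
and $B_c=\gamma$ for $c\ge3$. Suppose that
\begin{equation}\label{cond}
k_cP+F_c(\underline k)<B_c\quad\text{on $[0,a_1]$ for every $c$.}
\end{equation}
Then
\[
h\ge\gamma+W+\int_0^{a_1}P\,dj_2+\int_{a_1}^NG\,dj_2.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For each $t$ in the sequence fix a popular word. We may assume that red is the first color to occur $t$ times, and that this happens at step $N_t$. Pass to a subsequence along which $N_t/t\to N$, the paths converge, and $g^1_{\lfloor at\rfloor}/t\to G(a)$ for every $a$. The last is possible by Helly's theorem. Lemma~\ref{good}(b) gives $G\le S$. By monotonicity, sums of $g_{s-1}^1/t^2$ over steps of color $c$ converge to the corresponding integrals of $G\,dj_c$.

From now on we consider only good outcomes with the fixed word. We write $[x]$ for $e^{-(x+o(1))t^2}$, so these outcomes have total probability $[0]$. The red $t$-cliques have density at most $[\gamma]$. Summing Lemma~\ref{good}(c) over them proves (i).

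For (ii), consider a blue step $s\le\min(a_1t,N_t)$, and call it \emph{early}. Its \emph{page set} $Y_s$ consists of the vertices that are red to the vertices of all earlier red steps and blue to the vertices of all blue steps in $(s,N_t]$. Thus $x_s\in Y_s$. Call $Y_s$ \emph{large} if $\mu(Y_s)>e^{-P(s/t)t}$.

Let $t_1$ be $t$ minus the number of these red steps, let $t_2$ be $t$ minus the number of these blue steps, and let $t_c=t$ for $c\ge3$. By semicontinuity, \eqref{cond} holds with some margin $2\eta>0$. Call $Y_s$ \emph{$c$-rich} if its $t_c$-cliques of color $c$ have density at least $e^{-(B_c(s/t)-\eta)t^2}$.

For large $t$, every large page set is $c$-rich for some $c$. Otherwise a subsequence along which $s/t$ converges would contradict Lemma~\ref{es}. The case $c\ge3$ is impossible, since it gives too many $t$-cliques.

If $Y_s$ is $1$-rich, then each of its red $t_1$-cliques extends $I_s^1$ to a red $t$-clique. Hence the possible sequences $I_s^1$ have density at most
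\[
[\gamma-B_1+\eta]=\Bigl[\eta+\int_0^{s/t}S\,dj_1\Bigr].
\]
By Lemma~\ref{good}(b) and (c), such outcomes have probability at most $[\eta]$. We discard them.

Let $\mathcal T$ be the set of tuples $(x_1,\dots,x_{N_t})$ of the remaining outcomes. By Lemma~\ref{good}(b) each tuple contributes probability at most $n^{-N_t}[-h]$. So $\mu(\mathcal T)\ge[h]$.

We now bound $\mu(\mathcal T)$ from above. First choose the red clique, which gives a factor $[\gamma]$. Then choose the vertices of the colors $c\ge3$, which gives a factor $[W]$ by Lemma~\ref{good}(a) for red.

Consider the tuples whose first large page set is $Y_s$. This set is $2$-rich, so the possible blue cliques after step $s$ have density at most $[\gamma-B_2+\eta]$. Choose this clique, then $x_s$, and then the earlier blue vertices in reverse order. Each earlier blue vertex lies in a page set that is already determined and is not large. These tuples therefore have density at most
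\[
\Bigl[\gamma+W+(\gamma-B_2+\eta)+\int_0^{s/t}P\,dj_2\Bigr]=[h+\eta],
\]
which is negligible.

For the tuples without a large page set, first choose the blue vertices that are not early, using Lemma~\ref{good}(a) for red. Then choose the early ones in reverse order. These tuples have density at most
\[
\Bigl[\gamma+W+\int_{a_1}^NG\,dj_2+\int_0^{a_1}P\,dj_2\Bigr].
\]
Comparing with $\mu(\mathcal T)\ge[h]$ proves (ii).
\end{proof}

\section{Main Result}\label{sec:main}
\begin{theorem}\label{main}
For all sufficiently large $t$,
\[
m_t\ge e^{-0.737t^2}>2.09^{-t^2}.
\]
\end{theorem}

\begin{theorem}\label{multi}
For every $r\ge2$ there is an $\varepsilon_r>0$ such that $m_{t,r}\ge e^{-(\gamma_r-\varepsilon_r)t^2}$ for all large $t$, where $\gamma_r$ is the Erd\H os--Szekeres exponent \eqref{gammar}.
\end{theorem}

We begin with the second theorem, which needs no calculation.

\begin{proof}[Proof of Theorem~\ref{multi}]
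Suppose that $\gamma_r$ is attained, and apply Proposition~\ref{key}. By (i),
\[
\gamma_r\le\int G\,dj_1\le\int S\,dj_1\le\gamma_r.
\]
So the path is the optimal one. It has $\pi_1>0$, and hence $G=S$ almost everywhere. It follows that $h=\gamma_r+W+\int S\,dj_2$.

We have $\underline k(0)=(1,0,1,\dots,1)$. At this point $F_2=0$, and \eqref{identity} gives $F_c<\gamma_r$ for $c\ne2$. Moreover $B_2(0)=\gamma_r-\int S\,dj_2>0$, because exchanging red and blue changes the unique optimal path. By semicontinuity, \eqref{cond} holds for a small constant $P>0$ and all small $a_1>0$. Then (ii) gives $\int_0^{a_1}(S-P)\,dj_2\ge0$. This is false for small $a_1$, since $S(0)=0$ and $\pi_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\gamma=0.737$ is attained with $r=2$, and take the path and $G$ from Proposition~\ref{key}. We use $\nu=0.38$ in the definitions of $p,\phi,U,K$. The numerical values we need are listed in Appendix~\ref{values}.

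Insert at the start of the path a purely blue segment of length $l_0=1-j_2(N)$, on which $S=G=0$. We call it the \emph{padding}. The new path is defined on $[0,2]$. For this path write
\[
\pi=\pi_1,\quad i=j_1,\quad l=j_2,\quad k=1-i,\quad E=S-G,\quad C(a)=\int_0^ak\,dS.
\]
Thus $i+l=a$ and $\underline k=(k,l)$. Let $a_1=0.55$, and let $i_1,l_1,E_1$ be the values of $i,l,E$ at $a_1$. By (i) and \eqref{identity},
\begin{equation}\label{start}
\gamma+\int_0^2E\pi\le C(2)=C(a_1)+\nu(1-l_1)+U(1-i_1)-\int_{a_1}^2K.
\end{equation}

Also $\gamma\le\nu(1-l_0)+U(1)$, so $l_0<0.12$. Next, \eqref{start} gives
\[
\gamma\le(0.55-i_1^2/2)\ln2+\nu(0.45+i_1)+U(1-i_1).
\]
The right side decreases on $[0.4,0.55]$ and is below $0.735$ at $0.4$. So $i_1<0.4$, and $k>0.6$ on $[0,a_1]$.

\medskip\noindent\emph{Step 1: the page sets.} Define
\[
D(i,l)=\gamma-0.464i-0.358l-0.1l^2-\min_{(w,b)}\bigl(wl+b(1-i)\bigr),
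\]
where $(w,b)$ ranges over
\[
(3,0.0091),\quad(2,0.0317),\quad(1.4,0.0712),\quad(1,0.1287),\quad(0.7,0.2117).
\]
Appendix~\ref{check} shows that $P=S+D$ satisfies \eqref{cond} on $[l_0,a_1]$. Put
\[
\Gamma=C(2)-\gamma-\int_{a_1}^2E\pi,\qquad d=\min\Bigl(0.128,\ \int_0^{a_1}D\,dl-0.728\,l_0\Bigr).
\]
We have $D\le0.728$ on the padding, and $h=C(2)+\int S\,dl$. Hence \eqref{start} and (ii) give
\begin{equation}\label{supply}
\Gamma\ge\int_0^{a_1}E\pi,\qquad\int_{a_1}^2E\ge d-\Gamma.
\end{equation}

\medskip\noindent\emph{Step 2: the path after $a_1$.} Put $\theta=\min(0.2846+0.42i_1,\ 0.38)$ and $\sigma=\max(d-\Gamma,0)\le0.128$. We claim that
\begin{equation}\label{late}
\int_{a_1}^2(E\pi+K)\ge\Bigl(\theta-\frac{E_1}{4.8}\Bigr)\sigma.
\end{equation}
Choose $a_3$ with $\int_{a_1}^{a_3}E=\sigma$. Let $a_2$ be the last point of $[a_1,a_3]$ with $k\ge0.6$.

In this paragraph all integrals are over $[a_1,a_2]$. Put $R(a)=\int_a^{a_2}E$ and $\sigma'=R(a_1)$. The function $p$ is convex on $[0.6,1]$ and satisfies $p(k)\ge0.712-0.42k$ there. Since $G$ is nondecreasing, $E\le E_1+S-S(a_1)$. Also $H(\pi)\le\ln\frac32+\pi\ln2$. Integration by parts gives
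\[
\int Ep(k)\ge(0.292+0.42i_1)\sigma'+0.42\int R\pi,\qquad
\int E^2\le E_1\sigma'+\int R\bigl(\ln\tfrac32+\pi\ln2\bigr).
\]
Apply \eqref{pinsker} with $x=E+0.275R$. Use $8k\ge4.8$, $p\ge0.316$, $R\le0.128$ and $2\int ER=\sigma'^2$. We obtain
\begin{align*}
\int(E\pi+K)\ge{}&\Bigl(0.292+0.42i_1-\frac{E_1+0.275\sigma'}{4.8}\Bigr)\sigma'
+\Bigl(0.42-0.275-\frac{\ln2}{4.8}\Bigr)\int R\pi\\
&+\Bigl(0.275\cdot0.316-\frac{\ln\frac32+0.275^2\cdot0.128}{4.8}\Bigr)\int R.
\end{align*}
The last two coefficients are positive, so this is at least $(\theta-E_1/4.8)\sigma'$.

On $(a_2,a_3]$ we have $k<0.6$. As $E$ increases at rate at most $\ln2$, we have $E^2\le E_1^2+2\sigma\ln2$, so $E\le E_1+0.422$. If $\pi\le p(0.6)$, then $K(k,\pi)\ge K(0.6,\pi)$, because $\partial_kK=\pi H(p)/p-H(\pi)\le0$. So \eqref{pinsker} gives
\[
E\pi+K\ge E\Bigl(p(0.6)-\frac E{4.8}\Bigr)\ge E\Bigl(0.38-\frac{E_1}{4.8}\Bigr).
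\]
For $\pi>p(0.6)$ the same bound is trivial. This proves \eqref{late}.

Combining \eqref{late} with the equality in \eqref{start} and the definition of $\Gamma$, we get
\begin{equation}\label{middle}
\gamma\le C(a_1)+\nu(1-l_1)+U(1-i_1)-\theta d-0.62\,\Gamma+0.0267E_1.
\end{equation}

\medskip\noindent\emph{Step 3: comparison with a straight path.} Fix $0<a\le a_1$, let $i,l$ be the values at $a$, and put $\Delta(\tau)=i(\tau)-\tau i/a$. Since $\Delta(0)=\Delta(a)=0$, the Cauchy--Schwarz inequality gives $(\int_0^a|\Delta|)^2\le\frac{a^3}{12}\int_0^a\Delta'^2$. Hence, for $\kappa>0$,
\begin{equation}\label{bridge}
\alpha\int_0^a|\Delta|-\kappa\int_0^a(\pi-q)^2\le\frac{\alpha^2a^3}{48\kappa}-\frac{\kappa(i-qa)^2}a.
\end{equation}

To bound $\int_0^1D(xi,xl)\,dx$ from below, use the five pairs $(w,b)$, in the given order, on the intervals with endpoints $0$, $0.06$, $0.18$, $0.37$, $0.67$, $1$. The resulting bound is at least
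\[
D_0(i,l)=0.61065-0.1494i-0.63524l-l^2/30.
\]
As $-0.464\le\partial_iD\le0$, Green's theorem gives a function $\lambda$ with $0\le\lambda\le0.464$ such that
\begin{equation}\label{chord}
\int_0^aD\,dl\ge lD_0(i,l)-\int_0^a\lambda\Delta.
\end{equation}

\medskip\noindent\emph{Step 4: the path before $a_1$.} Take $a=a_1$ and put $J=\int_0^{a_1}(\pi-\frac13)^2$. We have
\[
H(\pi)=\ln\tfrac32+\pi\ln2-\KL(\pi\|\tfrac13),\qquad k\,\KL(\pi\|\tfrac13)\ge1.15(\pi-\tfrac13)^2.
\]
On the padding the last inequality holds with a surplus of more than $0.38\cdot0.728$. Using \eqref{chord} and $0\le\theta\lambda\le\ln\frac32$, we get
\[
C(a_1)-\theta d\le\bigl(a_1\ln\tfrac32+i_1\ln2\bigr)\Bigl(1-\frac{i_1}2\Bigr)-\theta d_0+\ln\tfrac32\int_0^{a_1}|\Delta|-1.15J,
\]
where $d_0=\min(0.128,\ l_1D_0(i_1,l_1))$. By \eqref{bridge},
\[
\ln\tfrac32\int_0^{a_1}|\Delta|-0.9J\le0.00064-\frac{0.9(i_1-a_1/3)^2}{a_1}.
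\]

Next, $E(\tau)\ge f(\tau):=\max(0,E_1-(a_1-\tau)\ln2)$ on $[0,a_1]$, and $E_1\le a_1\ln2<0.382$. By \eqref{supply},
\[
0.62\,\Gamma+0.25J\ge\frac{0.62}3\int f-0.62^2\int f^2\ge0.149E_1^2-0.185E_1^3\ge0.0267E_1-0.0014.
\]

Write $i_1=0.19+\delta$, where $-0.19\le\delta\le0.21$. We have $U(1-i_1)\le U(0.81)-\phi(0.81)\delta+0.987\delta^2$. Substituting these estimates into \eqref{middle} yields
\begin{equation}\label{final}
\gamma\le\bigl(0.7803+0.0125\delta-0.99\delta^2-\theta d_0\bigr)+0.00204,
\end{equation}
where
\[
\theta=\min(0.3644+0.42\delta,\ 0.38),\qquad d_0\ge\min(0.128,\ 0.1257-0.166\delta-0.53\delta^2).
\]
The table bounds the bracket in \eqref{final} for each of the four combinations.
\[
\begin{array}{l|l|l|c}
\theta&d_0&\text{bound for the bracket}&\text{maximum below}\\\hline
\text{linear}&0.128&0.73366-0.04126\delta-0.99\delta^2&0.7341\\
\text{linear}&\text{quadratic}&0.73450+0.0202\delta-0.68\delta^2&0.7347\\
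0.38&0.128&0.73166+0.0125\delta-0.99\delta^2&0.7318\\
0.38&\text{quadratic}&0.73254+0.07558\delta-0.788\delta^2&0.7344
\end{array}
\]
Thus $\gamma<0.7347+0.00204<0.737$, a contradiction.
\end{proof}

\subsection{Some remarks}
The error terms in Lemma~\ref{good} make the argument useless for small $t$, so it says nothing new about $m_4$. The constant $2.09$ is not the exact limit of Proposition~\ref{key}, since we simplified several estimates to keep them checkable by hand. The random coloring has base $\sqrt2$, and we do not know whether this is the true base.

\appendix
\section{Appendix: Numerical values}\label{values}
Expanding the logarithm in \eqref{tangent} gives $\beta(w)=\sum_{q\ge1}q^{-1}\int_1^\infty e^{-qwx}x^{-3}dx$. The following are strict upper bounds.
\[
\begin{array}{c|ccccccc}
w&3&2&1.4&1&0.7&0.38&0.175\\\hline
\beta(w)&0.0091&0.0317&0.0712&0.1287&0.2117&0.401&0.7031
\end{array}
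\]
For $r=2$ we have $U(k)=k^2\beta(\nu/k)$ and $\phi'=H(p)/p$. Moreover $\phi''(k)=k^{-1}(y/\sinh y)^2\le1/k$, where $y=\nu/(2k)$.

For $\nu=0.38$ we use
\[
U(0.6)<0.086,\quad U(0.81)<0.21612,\quad\phi(0.81)=0.79564\ldots,\quad\phi(0.45)>0.25,
\]
\[
\phi'(1)<1.974,\quad p(1)>0.316,\quad p(0.6)>0.469.
\]
On $[0.6,1]$, the minimum of $p(k)+0.42k$ is $0.7123\ldots$, attained near $k=0.734$.

For $\nu=0.358$ we use $\phi(1)<1.201$ and $\phi'(1)>2.032$.

\section{Appendix: The conditions on the page sets}\label{check}
We verify \eqref{cond} for $P=S+D$ at a point $a=i+l\in[l_0,0.55]$ with $i<0.4$. The inequalities \eqref{bridge} and \eqref{chord} do not depend on \eqref{cond}, so we may use them.

\medskip\noindent\emph{Red.} Since $\int_0^aS\,di+kS=C(a)$, the condition reads $C(a)+kD+F(k,l)<\gamma$. By \eqref{tangent}, $F(k,l)<k\min(wl+bk)$. By \eqref{identity} with $\nu=0.358$ and Taylor's formula,
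\[
C(a)\le0.358l+1.201i-1.016i^2+0.278i^3.
\]
So it suffices to show that
\[
(0.552-0.278i)i^2-0.358il+0.1(1-i)l^2\ge0.
\]
For $i\le0.28$ this holds because $0.358^2<0.4(1-i)(0.552-0.278i)$. For $i>0.28$ it holds because $l<i$ and $0.552-0.278i>0.358$.

\medskip\noindent\emph{Blue.} The condition reads $Z<2\gamma$, where
\[
Z=h+lP(a)-\int_{l_0}^aP\,dl+F(l,k).
\]
We have $h=\int_0^2(2-\tau)H(\pi)\,d\tau\le2\ln2$, which settles the case $a=0$. For $a>0$, integration by parts gives
\[
Z\le\int_0^a(2-i)H(\pi)+0.728\,l_0+\frac{\ln2}2(2-a)^2+lD-\int_0^aD\,dl+F(l,k).
\]
By Pinsker's inequality, $(2-i)H(\pi)\le(2-i)\ln2-2.6(\pi-\frac12)^2$. On the padding this holds with a surplus of more than $0.728$. Apply \eqref{chord}, and then \eqref{bridge} with $\alpha=\ln2$ and $\kappa=2.6$. We get
\[
Z-2\ln2\le\frac{\ln2}2\,al+l(D-D_0)+F(l,k)-\frac{0.65(l-i)^2}a+0.00065.
\]

By \eqref{tangent}, $F(l,k)\le0.175lk+0.7031l^2$. Let $\rho$ be the amount by which $lD$ decreases when the minimum in $D$ is replaced by $0.7l+0.2117k$. Using $i\le0.55-l$, we obtain
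\[
Z-2\ln2\le0.12744l+0.55824l^2-\frac{l^3}{15}-\frac{0.65(l-i)^2}a+\rho+0.00065.
\]

If $l\le0.28$, then
\[
\rho\le\max_{w>0.7}\frac{(0.2117-b)^2}{4(w-0.7)}<0.0071,
\]
and so $Z-2\ln2<0.0873$.

If $l>0.28$, then $\rho=0$ and $(l-i)^2/a\ge(2l-0.55)^2/0.55$. The resulting bound is a concave function of $l$. Its maximum, near $l=0.325$, is below $0.0870$.

In both cases $Z<2\ln2+0.0877<2\gamma$, as required.

\end{document}
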